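\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{MiniBooNE excess from pseudo-Hermitian neutrino oscillation with constant survival probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sterile neutrino that explains the MiniBooNE excess also makes the $\nu_e$ and $\nu_\mu$ survival probabilities oscillate, in conflict with disappearance searches.
A two-level pseudo-Hermitian model has been proposed instead, but its best fit is a constant conversion probability above the NOMAD limit.
In this paper we extend that framework to any number of levels and construct probability-conserving models in which $\nu_\mu\to\nu_e$ oscillates at short baselines while both survival probabilities are exactly constant.
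If these constants are $1-\delta_e$ and $1-\delta_\mu$ and there is no zero-distance appearance, we prove the sharp bound $P_{\mu e}\le4\delta_\mu\delta_e(1-\delta_e)$ for any number of states.
For small deficits this is four times the most that Hermitian sterile mixing allows at equal mean deficits.
With four levels and $\delta_e=\delta_\mu=0.05$, the model gives the signal of a point in the MiniBooNE $1\sigma$ region, up to a common normalization of $0.95$.
It satisfies the NOMAD and KARMEN limits and produces no short-baseline disappearance pattern.
The tension with MicroBooNE is not resolved.
\end{abstract}

\section{Introduction}

The full MiniBooNE data set contains $638.0\pm52.1\,({\rm stat.})\pm122.2\,({\rm syst.})$ more electron-like events than expected between 200 and 1250~MeV, a $4.8\sigma$ effect (Ref.~\cite{MB}).
A two-neutrino appearance formula describes these data acceptably.
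The difficulty is to obtain that formula from a model that agrees with other experiments.

With any number of sterile neutrinos, appearance is tied to oscillations of the $\nu_e$ and $\nu_\mu$ survival probabilities (Ref.~\cite{GZ}).
Searches for those oscillations disagree with the appearance data (see Refs.~\cite{Boser,MINOS}).
In addition, MicroBooNE has excluded most of the MiniBooNE region for one sterile neutrino at 95\% confidence level (CL) in Ref.~\cite{uB}.

The earlier attempts closest to ours let the produced and detected neutrinos be different states, an idea used in Ref.~\cite{Grossman}.
In Ref.~\cite{AS}, Akhmedov and Schwetz combine a sterile state with non-standard source and detector interactions and give the general four-state amplitude.
Their produced and detected $\nu_e$ coincide, so an appearance oscillation still requires an oscillating $\nu_e$ survival probability.
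In Ref.~\cite{Babu}, Babu et al.\ obtain different states from running mixing angles, which weakens the disappearance bounds but leaves the disappearance oscillations in place.
Other proposals rely on new matter potentials (Refs.~\cite{Alves,CP}).

Different produced and detected states also arise in pseudo-Hermitian quantum mechanics, where the Hamiltonian is Hermitian only with respect to a non-trivial metric (Refs.~\cite{BB,Mos}).
Ohlsson studied such Hamiltonians for neutrinos in Ref.~\cite{Ohl}.
In Ref.~\cite{OZ}, Ohlsson and Zhou define two-level transition probabilities that sum to one.
The authors of Ref.~\cite{Rush} question the physical basis of the final states used there and adopt a normalized density matrix instead.
In Ref.~\cite{Abd}, Abdelali et al.\ fit the Ohlsson--Zhou formula to MiniBooNE flavour ratios and report a somewhat better combined fit than with standard oscillations.
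Part of the excess remains, and they call for a more complete model.

In this paper we construct such a model and prove that it is optimal.
To our knowledge, it is the first with an appearance oscillation and two constant survival probabilities.
Section~2 gives the construction and the bounds.
Section~3 collects what the data require.
In Section~4 we apply the model to MiniBooNE and discuss other experiments.
Section~5 contains our conclusions.
Every number below is either quoted from a published analysis or follows from one by arithmetic; we perform no new numerical fit.

\section{Neutrino oscillation models}

We write $P_{ab}$ for the probability of $\nu_a\to\nu_b$, and $x=L/2E$ for baseline $L$ and energy $E$.
The short-baseline limit is the one in which the three light squared masses are set to zero.

\subsection{Standard oscillations with a sterile state}

For one sterile state with squared mass $\Delta$,
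\begin{equation}\label{std}
P_{\mu e}=4|U_{e4}|^2|U_{\mu4}|^2\sin^2\frac{\Delta x}{2},\qquad
P_{aa}=1-4|U_{a4}|^2\big(1-|U_{a4}|^2\big)\sin^2\frac{\Delta x}{2}.
\end{equation}
The same matrix element governs the production and the detection of each flavour.
For this reason the first oscillation cannot occur without the second.

\subsection{Pseudo-Hermitian Hamiltonian with $N$ levels}

A model is a pair of energy-independent $N\times N$ matrices $(W,\eta)$ in the flavour basis, with
\begin{equation}
H=\frac{W}{2E},\qquad \eta>0,\qquad \eta W=W^\dagger\eta .
\end{equation}
Let $G=\eta^{1/2}$ be the positive square root.
Then $h=GWG^{-1}$ is Hermitian, so the spectrum is real.
We define
\begin{equation}\label{rule}
P_{ab}=\frac{|\bra{b}G\,e^{-iHL}\ket{a}|^2}{\eta_{aa}}=|A_{ab}|^2,\qquad
A_{ab}=\bra{b}e^{-ihx}\ket{p_a},\qquad
\ket{p_a}=\frac{G\ket{a}}{\sqrt{\eta_{aa}}}.
\end{equation}
This amounts to projecting, in the $\eta$ inner product, on the states $G^{-1}\ket b$.
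These are the symmetric orthogonalization of the flavour states in the sense of Ref.~\cite{Low}.
Each $p_a$ is a unit vector and $e^{-ihx}$ is unitary, so $\sum_bP_{ab}=1$.
We call $p_a$ the produced state and $\ket b$ the detected state.
Antineutrinos are described by $(W^*,\eta^*)$, which gives $\bar P_{ab}(x)=P_{ab}(-x)$.

For two levels, Eq.~(\ref{rule}) is the rule used in Refs.~\cite{OZ,Abd}.
To see this, take their Hamiltonian, with diagonal entries $\rho e^{\pm i\varphi}$ and off-diagonal entries $\sigma$.
Put $\sin\alpha=\rho\sin\varphi/\sigma$ and $\beta=2\sigma\cos\alpha$.
Ref.~\cite{OZ} gives
\begin{equation}
G=\frac1{\sqrt{\cos\alpha}}
\begin{pmatrix}\cos\frac\alpha2&-i\sin\frac\alpha2\\ i\sin\frac\alpha2&\cos\frac\alpha2\end{pmatrix},\qquad
GHG^{-1}=\begin{pmatrix}\rho\cos\varphi&\beta/2\\ \beta/2&\rho\cos\varphi\end{pmatrix}.
\end{equation}
Up to a phase, $A_{ab}=\sin\frac\alpha2\cos\frac{\beta L}2-\cos\frac\alpha2\sin\frac{\beta L}2$, and $A_{ba}$ has the opposite relative sign.
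We thus recover
\begin{equation}\label{two}
P_{ab}=\sin^2\frac{\alpha-\beta L}{2},\qquad P_{ba}=\sin^2\frac{\alpha+\beta L}{2}.
\end{equation}

\subsection{Appearance with constant survival probabilities}

An appearance oscillation needs heavy components in the produced $\nu_\mu$ and in the detected $\nu_e$.
A survival oscillation needs them in the produced and the detected state of one flavour.
We therefore keep the produced $\nu_e$ and the detected $\nu_\mu$ purely light, and show that a positive metric can do this.

\begin{theorem}\label{T1}
Let $\Delta_1,\dots,\Delta_n$ be distinct non-zero real numbers, let $c_0,\dots,c_n$ be complex with $c_k\ne0$ for $k\ge1$, and let $0<t\le\frac14$. Put
\begin{equation}\label{cost}
K=\sum_{k=1}^n|c_k|,\qquad \kappa=\sum_{k=0}^nc_k,\qquad
\delta_\mu=\frac{K^2}{t}+\frac{|c_0|^2}{1-t}.
\end{equation}
If $\delta_\mu\le\frac14$, there is a model with $3+n$ levels whose short-baseline probabilities are
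\begin{equation}\label{flat}
\begin{aligned}
P_{\mu e}&=\Big|c_0+\sum_{k=1}^nc_ke^{-i\Delta_kx}\Big|^2,\qquad& P_{e\mu}&=|\kappa|^2,\\
P_{\mu\mu}&=1-\delta_\mu,& P_{ee}&=(1-t)(1-|\kappa|^2).
\end{aligned}
\end{equation}
The light masses and mixing angles can be chosen freely.
When they are included, $P_{ee}$ and $P_{\mu\mu}$ in vacuum are independent of the $\Delta_k$ at every baseline.
\end{theorem}

\begin{proof}
First we fix $h$.
Take an orthonormal basis $\ket\ell,\ket\mu,\ket\tau,\ket{v_1},\dots,\ket{v_n}$ and set $h\ket{v_k}=\Delta_k\ket{v_k}$.
On the span of $\ket\ell,\ket\mu,\ket\tau$, let $h$ be the usual three-flavour squared-mass matrix, with $\ket\ell$ in the place of $\nu_e$.

Next we fix the states. With $u_k=\sqrt{t|c_k|/K}$, define
\begin{align}
\ket e&=\sqrt{1-t}\,\ket\ell+\sum_ku_k\ket{v_k},\\
\ket{p_\mu}&=\sqrt{1-\delta_\mu}\,\ket\mu+\frac{c_0}{\sqrt{1-t}}\ket\ell+\sum_k\frac{c_k}{u_k}\ket{v_k}.
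\end{align}
Both are unit vectors, because $\sum_ku_k^2=t$ and $\sum_k|c_k|^2/u_k^2=K^2/t$.
We have $\langle e|\mu\rangle=0$ and $\langle e|p_\mu\rangle=\kappa$, so Bessel's inequality gives $|\kappa|^2\le\delta_\mu\le\frac14$.
Define also
\begin{equation}
\ket{p_e}=\sqrt{1-|\kappa|^2}\,\ket\ell+\kappa^*\ket\mu,\qquad \ket{p_\tau}=\ket\tau .
\end{equation}
Complete $\ket e,\ket\mu,\ket\tau$ to an orthonormal flavour basis with sterile vectors $\ket{s_1},\dots,\ket{s_n}$.

We now build the metric.
For active $a,b$, let $B_{ba}=\langle b|p_a\rangle$ and $C_{ja}=\langle s_j|p_a\rangle$. Then
\begin{equation}
B=\begin{pmatrix}\sqrt{(1-t)(1-|\kappa|^2)}&\kappa&0\\ \kappa^*&\sqrt{1-\delta_\mu}&0\\0&0&1\end{pmatrix}.
\end{equation}
This matrix is Hermitian, its diagonal is positive, and $\det B\ge(3/4)^{3/2}-1/4>0$.
Hence $B>0$.
Choose any Hermitian $Z>CB^{-1}C^\dagger$ and set
\begin{equation}
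G=\begin{pmatrix}B&C^\dagger\\C&Z\end{pmatrix},\qquad \eta=G^2,\qquad W=G^{-1}hG .
\end{equation}
The Schur complement of $B$ is positive, so $G>0$.
Moreover $\eta W=GhG=W^\dagger\eta$.
For active $a$ we have $G\ket a=\ket{p_a}$ and $\eta_{aa}=1$, so the $p_a$ are the produced states of Eq.~(\ref{rule}).

Finally, let $T_{ab}$ be the standard three-flavour amplitude for $\nu_a\to\nu_b$.
Substitution in Eq.~(\ref{rule}) gives
\begin{equation}\label{full}
\begin{aligned}
A_{ee}&=\sqrt{1-t}\,\Big(\sqrt{1-|\kappa|^2}\,T_{ee}+\kappa^*T_{\mu e}\Big),\\
A_{e\mu}&=\sqrt{1-|\kappa|^2}\,T_{e\mu}+\kappa^*T_{\mu\mu},\\
A_{\mu\mu}&=\sqrt{1-\delta_\mu}\,T_{\mu\mu}+\frac{c_0}{\sqrt{1-t}}\,T_{e\mu},\\
A_{\mu e}&=\sqrt{(1-t)(1-\delta_\mu)}\,T_{\mu e}+c_0T_{ee}+\sum_kc_ke^{-i\Delta_kx}.
\end{aligned}
\end{equation}
Only the last line contains the $\Delta_k$.
In the short-baseline limit $T$ is the identity, and Eq.~(\ref{flat}) follows.
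\end{proof}

For four levels, take $c_0=-c$ and $c_1=ce^{i\alpha}$.
Equation~(\ref{cost}) gives $|c|^2=\delta_\mu t(1-t)$, so
\begin{equation}\label{four}
P_{\mu e}=4\delta_\mu t(1-t)\,\sin^2\left[\frac\alpha2-1.27\Big(\frac{\Delta}{{\rm eV}^2}\Big)\Big(\frac{L}{\rm km}\Big)\Big(\frac{\rm GeV}{E}\Big)\right].
\end{equation}
This differs from Eq.~(\ref{two}) in three respects.
\begin{enumerate}
\item \textbf{Adjustable amplitude.} The two-level oscillation has unit amplitude. Here the amplitude is free, and the solar and atmospheric splittings are kept.
\item \textbf{Zero-distance deficit.} At $\alpha=0$ no wrong active flavour appears at the source. The zero-distance effect is a constant loss to the sterile flavour.
\item \textbf{One-way oscillation.} At $\alpha=0$, $P_{\mu e}$ oscillates while $P_{e\mu}$ vanishes at all short baselines.
\end{enumerate}

\subsection{Bounds for any number of states}

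We work in the short-baseline limit and let $x$ range over the real line.
For an arbitrary model write
\begin{equation}
e^{-ihx}=\Pi_0+\sum_{k\ge1}e^{-i\Delta_kx}\Pi_k ,
\end{equation}
where the $\Pi_k$ are the spectral projectors of $h$ and the $\Delta_k$ are distinct and non-zero.
The heavy fractions of the detected and produced states are
\begin{equation}
q_a=\bra a(1-\Pi_0)\ket a,\qquad r_a=\bra{p_a}(1-\Pi_0)\ket{p_a}.
\end{equation}
We assume throughout this subsection that $q_a,r_a\le\frac12$ for $a=e,\mu$.
This says that the active flavours consist mainly of the light states, and it holds in Theorem~\ref{T1}.
The mean deficit and the swing of a channel are
\begin{equation}
\delta_a=1-\lim_{X\to\infty}\frac1X\int_0^XP_{aa}\,dx,\qquad
D_{ab}=\sup_x\sqrt{P_{ab}}-\inf_x\sqrt{P_{ab}} .
\end{equation}

\begin{theorem}\label{T2}
Every such model satisfies
\begin{equation}\label{b1}
D_{\mu e}\le2\sqrt{\delta_e\delta_\mu}.
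\end{equation}
If $\delta_e,\delta_\mu\le\frac12$, then also
\begin{equation}\label{b2}
D_{\mu e}+D_{e\mu}\le2\sqrt{f(\delta_e)f(\delta_\mu)},\qquad f(\delta)=1-\sqrt{1-2\delta}=\delta+O(\delta^2).
\end{equation}
\end{theorem}

\begin{proof}
Fix a flavour $a$ and put $z_k=\bra a\Pi_k\ket{p_a}$.
The Cauchy--Schwarz inequality gives $|z_0|^2\le(1-q_a)(1-r_a)$ and
\begin{equation}
\sum_{k\ge1}|z_k|\le\sum_{k\ge1}\|\Pi_ka\|\,\|\Pi_kp_a\|\le\sqrt{q_ar_a}.
\end{equation}
The frequencies are distinct, so the mean of $P_{aa}$ is $\sum_{k\ge0}|z_k|^2$.
This is at most $(1-q_a)(1-r_a)+q_ar_a$. Therefore
\begin{equation}\label{def}
\delta_a\ge q_a+r_a-2q_ar_a\ge\max(q_a,r_a),
\end{equation}
where the last step uses $q_a,r_a\le\frac12$.
In the same way, for any $x$ and $x'$,
\begin{equation}
|A_{\mu e}(x)-A_{\mu e}(x')|\le2\sum_{k\ge1}|\bra e\Pi_k\ket{p_\mu}|\le2\sqrt{q_er_\mu}.
\end{equation}
Thus $D_{\mu e}\le2\sqrt{q_er_\mu}$, and Eq.~(\ref{def}) gives Eq.~(\ref{b1}).

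Exchanging the flavours gives $D_{e\mu}\le2\sqrt{r_eq_\mu}$.
By Cauchy--Schwarz the sum of the two swings is at most $2\sqrt{w_ew_\mu}$, where $w_a=q_a+r_a\le1$.
Since $2q_ar_a\le w_a^2/2$, Eq.~(\ref{def}) gives $\delta_a\ge w_a-w_a^2/2$.
The right-hand side increases on $[0,1]$, so $w_a\le f(\delta_a)$.
This proves Eq.~(\ref{b2}).
\end{proof}

The proof uses only that the produced and detected states are unit vectors.
It therefore also covers Hermitian sterile mixing and the normalized source and detector states of Ref.~\cite{AS}.
An inequality resembling Eq.~(\ref{b1}) is quoted for the Hermitian case in Ref.~\cite{nuS}, but a stronger one holds there.
When produced and detected states coincide, $P_{e\mu}(x)=P_{\mu e}(-x)$ and the two swings are equal.
Hermitian mixing also has $P_{\mu e}(0)=0$, so Eq.~(\ref{b2}) gives
\begin{equation}\label{herm}
P_{\mu e}\le f(\delta_e)f(\delta_\mu)\simeq\delta_e\delta_\mu
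\end{equation}
for any number of sterile states.
Equation~(\ref{std}) attains this bound, since there $f(\delta_a)=2|U_{a4}|^2$.
A one-way model can assign the whole right-hand side of Eq.~(\ref{b2}) to one direction, which is the origin of the factor of four.

For a constant $P_{\mu\mu}$, we can find the exact cost of every appearance amplitude that vanishes at the source.

\begin{theorem}\label{T3}
Suppose that $P_{\mu\mu}$ is constant and $\delta_e,\delta_\mu\le\frac14$.
Write $A_{\mu e}(x)=c_0+\sum_{k\ge1}c_ke^{-i\Delta_kx}$, and suppose that $A_{\mu e}(0)=0$ and $K=\sum_{k\ge1}|c_k|>0$. Then
\begin{equation}\label{b3}
\delta_\mu\ge\frac{K^2}{\delta_e}+\frac{|c_0|^2}{1-\delta_e}
\end{equation}
and
\begin{equation}\label{b4}
P_{\mu e}(x)\le4\delta_\mu\delta_e(1-\delta_e)\quad\text{for all }x .
\end{equation}
For each such amplitude, the model of Theorem~\ref{T1} with $t=\delta_e$ gives equality in Eq.~(\ref{b3}).
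The four-level model with $\alpha=0$ attains Eq.~(\ref{b4}).
\end{theorem}

\begin{proof}
Let $z_k=\bra\mu\Pi_k\ket{p_\mu}$ and $\Delta_0=0$.
Suppose that two or more $z_k$ are non-zero.
The difference between the largest and smallest of their frequencies then occurs exactly once in $|A_{\mu\mu}|^2$, so $P_{\mu\mu}$ is not constant.
Hence only one $z_k$ is non-zero.
It is $z_0$, since otherwise $P_{\mu\mu}\le q_\mu r_\mu\le\frac14$.

Let $g_k$ be the unit vectors along the non-zero $\Pi_kp_\mu$ with $k\ge1$, and let $F$ project on their span.
The $g_k$ are orthonormal, and $(1-F)p_\mu=\Pi_0p_\mu$.
Because $z_k=0$ for $k\ge1$, we have $F\ket\mu=0$.
Put
\begin{equation}
\ket y=\ket{p_\mu}-\langle\mu|p_\mu\rangle\ket\mu,\qquad s=\bra eF\ket e .
\end{equation}
Then $\|y\|^2=\delta_\mu$ and $Fy=Fp_\mu$, while Eq.~(\ref{def}) gives $s\le q_e\le\delta_e$.

The non-zero heavy coefficients are $c_k=\langle e|g_k\rangle\|\Pi_kp_\mu\|$.
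Since $\langle e|\mu\rangle=0$, the light coefficient is $c_0=\bra e(1-F)\ket y$.
By Cauchy--Schwarz,
\begin{equation}
K^2\le s\,\|Fy\|^2,\qquad |c_0|^2\le(1-s)\,\|(1-F)y\|^2 .
\end{equation}
In particular $s>0$, and adding the two squared norms gives
\begin{equation}
\delta_\mu\ge\frac{K^2}{s}+\frac{|c_0|^2}{1-s}.
\end{equation}
The condition $A_{\mu e}(0)=0$ implies $|c_0|\le K$, so the right-hand side decreases for $0<s<\frac12$.
As $s\le\delta_e$, Eq.~(\ref{b3}) follows.

Using $|c_0|\le K$ and $\delta_e\le\frac12$ once more,
\begin{equation}
P_{\mu e}\le2\big(K^2+|c_0|^2\big)\le4\big[(1-\delta_e)K^2+\delta_e|c_0|^2\big]\le4\delta_\mu\delta_e(1-\delta_e).
\end{equation}
For $\kappa=0$, Theorem~\ref{T1} has $\delta_e=t$.
The statements about equality are then Eqs.~(\ref{cost}) and (\ref{four}).
\end{proof}

Extra states therefore cannot raise the peak probability of the four-level model.
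By Eq.~(\ref{b1}), letting the survival probabilities oscillate at fixed mean deficits could raise it by at most the factor $1/(1-\delta_e)$.

\section{Requirements from the MiniBooNE data}

Table~I of Ref.~\cite{MB} gives an excess of $560.6\pm119.6$ events in neutrino mode.
It also states that a constant conversion probability of $0.26\%$ would yield $676.3$ events.
The mean probability needed to match the excess is therefore
\begin{equation}\label{need}
\langle P_{\mu e}\rangle=(2.16\pm0.46)\times10^{-3}.
\end{equation}
The two-neutrino appearance fit of the collaboration, which includes the systematic covariance, has its minimum at $(\sin^22\theta,\Delta m^2)=(0.807,\,0.043~{\rm eV}^2)$.
There $\chi^2/{\rm ndf}=21.7/15.5$, against $50.7/17.3$ for the background alone.
Figure~21 of Ref.~\cite{MB} identifies
\begin{equation}\label{point}
(\sin^22\theta,\Delta m^2)=(0.01,\;0.4~{\rm eV}^2)
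\end{equation}
as a $1\sigma$ point of this fit.

The combined best fit of Ref.~\cite{Abd} to the 2020 data is $\alpha=0.071$, $\sigma=0$.
It corresponds to the constant probability $\sin^2(0.0355)=1.26\times10^{-3}$, which supplies 328 events in neutrino mode.
NOMAD finds $\sin^22\theta<1.4\times10^{-3}$ at large $\Delta m^2$ (90\% CL, Ref.~\cite{NOMAD}), which limits a constant probability to $7\times10^{-4}$.
The two-level best fit exceeds this limit by a factor of $1.8$.
A constant probability that respects it supplies at most 182 events.

The probability must therefore vary with $L/E$, and Theorem~\ref{T2} shows that this requires a deficit.
If $P_{\mu e}$ reaches the central value in Eq.~(\ref{need}) at one $L/E$ and is at most $7\times10^{-4}$ at another, then
\begin{equation}\label{floor}
\sqrt{\delta_e\delta_\mu}\ge\tfrac12\Big(\sqrt{2.16\times10^{-3}}-\sqrt{7\times10^{-4}}\Big)=0.010 ,
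\end{equation}
whatever the metric, the heavy spectrum and the number of states.

\section{New MiniBooNE analysis}

We use the four-level model with $\alpha=0$ and $t=\delta_\mu=\delta=\sin^2\vartheta\le\frac14$.
Like the model of Ref.~\cite{Abd}, it has two short-baseline parameters, here $\delta$ and $\Delta$.
In the basis $(e,\mu,\tau,s)$ and in the short-baseline limit, it is given by
\begin{equation}\label{model}
G=\begin{pmatrix}\cos\vartheta&0&0&-\sin\vartheta\\0&\cos\vartheta&0&\sin\vartheta\\0&0&1&0\\-\sin\vartheta&\sin\vartheta&0&1\end{pmatrix},\qquad
v=\begin{pmatrix}\sin\vartheta\\0\\0\\\cos\vartheta\end{pmatrix},\qquad
H=\frac{\Delta}{2E}\,G^{-1}vv^{T}G .
\end{equation}
The matrix $G$ is positive because $2\sin^2\vartheta<\cos\vartheta$.
For neutrinos and antineutrinos alike,
\begin{equation}\label{pred}
P_{ee}=P_{\mu\mu}=1-\delta,\qquad P_{e\mu}=0,\qquad
P_{\mu e}=(1-\delta)\,4\delta^2\sin^2\frac{\Delta L}{4E}.
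\end{equation}

The expected count in a bin $i$ of any sample is linear in these probabilities.
Charged-current events are weighted by $P_{ab}$, and neutral-current events by its sum over active $b$.
Hence
\begin{equation}\label{count}
N_i=(1-\delta)\Big[N_i^0+S_i\big(\sin^22\theta=4\delta^2,\ \Delta m^2=\Delta\big)+Y_i\Big].
\end{equation}
Here $N_i^0$ is the unoscillated prediction and $S_i$ is the two-neutrino appearance signal.
The term $Y_i$ counts neutral-current events of the converted neutrinos.
It is at most $4\delta^2$ times the $\nu_\mu$-induced neutral-current count in that bin.
Equation~(\ref{count}) holds for any flux, cross section and detector response, so the published fit can be used without simulating the detector.

The choice
\begin{equation}\label{bench}
\delta=0.05,\qquad \Delta=0.4~{\rm eV}^2
\end{equation}
gives the signal of the $1\sigma$ point (\ref{point}) in every bin of both modes.
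The $\nu_\mu$-induced backgrounds total 1332 events in neutrino mode.
The terms $Y_i$ therefore add fewer than 14 events, compared with an uncertainty of 119.6.
The prefactor $0.95$ multiplies the electron and muon samples alike and cancels in the flavour ratios used in Ref.~\cite{Abd}.
In the fit of the collaboration it acts as a 5\% shift of the flux normalization.
The unconstrained background uncertainty is 11\%, but we have not computed the change in $\chi^2$ due to this shift.

Table~\ref{tab} compares the three descriptions.
With mean deficits of $0.05$, Eq.~(\ref{herm}) limits every Hermitian sterile scheme to $P_{\mu e}\le2.7\times10^{-3}$.
Equation~(\ref{pred}) reaches $9.5\times10^{-3}$.

\begin{table}[ht]
\centering
\caption{The two-level best fit of Ref.~\cite{Abd}, the Hermitian $3+1$ scheme with $|U_{e4}|^2=|U_{\mu4}|^2=0.05$, and the model of Eq.~(\ref{bench}).}
\label{tab}
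\begin{tabular}{lccc}
\toprule
&Two-level&Hermitian $3+1$&This work\\
\midrule
Appearance signal&constant&point (\ref{point})&$0.95\times$ point (\ref{point})\\
$P_{\mu e}$ at $L=0$&$1.26\times10^{-3}$&0&0\\
Depth of survival oscillations&0&0.19&0\\
Mean $\nu_e$ and $\nu_\mu$ deficits&0.0013&0.095&0.05\\
Below the NOMAD limit&no&yes&yes\\
Solar and atmospheric splittings&no&yes&yes\\
\bottomrule
\end{tabular}
\end{table}

If $\alpha$ and $t$ are left free, the four-level family also contains the best fit of Ref.~\cite{Abd} as a limit.
Let $\Delta\to0$ with $\delta_\mu=0.05$, and put $P_*=\sin^2(0.0355)$.
Fix $|\kappa|^2=0.95P_*/(1-P_*)$ and choose $t$ so that $P_{ee}=0.95$.
A suitable $\alpha$ exists, because $|\kappa|^2\simeq1.2\times10^{-3}$ is less than $4\delta_\mu t(1-t)\simeq9.3\times10^{-3}$.
The four probabilities in Eq.~(\ref{flat}) are then those of Ref.~\cite{Abd} times a common factor.
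The family thus does at least as well as that fit on any statistic built from their flavour ratios.

We now compare the point (\ref{bench}) with other experiments.
\begin{enumerate}
\item \textbf{NOMAD and KARMEN.}
At maximal mixing their 90\% CL limits are $\Delta m^2<0.4~{\rm eV}^2$ and $\Delta m^2<0.055~{\rm eV}^2$ (Refs.~\cite{NOMAD,KARMEN}).
Our signal is a hundred times smaller than the first.
At KARMEN the phase for $0.055~{\rm eV}^2$ is small, and $\sin^2z\le z^2$ bounds our signal by about $0.01\times(0.4/0.055)^2\simeq0.53$ of the limiting one at every energy.

\item \textbf{Disappearance patterns.}
By Eq.~(\ref{full}), $P_{ee}=(1-\delta)|T_{ee}|^2$ at every vacuum baseline.
Reactor spectral shapes and near-to-far ratios are therefore exactly standard.
The same is true of $P_{\mu\mu}$ at short baselines.
At long baselines $A_{\mu\mu}$ gains a term of modulus $\delta|T_{e\mu}|$, which contains only the standard frequencies.

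\item \textbf{Matter resonance.}
Add the usual flavour-diagonal matter potential to $h/2E$, keeping $G$ fixed.
When the light splittings are negligible, $\ket\mu$ is an eigenvector of the sum at every point of the path.
Then $P_{\mu\mu}=1-\delta$ for any density profile, so there is no resonant $\nu_\mu$ disappearance at TeV energies.

\item \textbf{Absolute rates.}
The constant deficit is observable.
Daya Bay measures $0.952\pm0.014\pm0.023$ of the Huber--Mueller prediction (Ref.~\cite{DB}), in agreement with our $0.95$.
Newer flux models prefer a smaller deficit (Ref.~\cite{GLTX}).
We have not analysed absolute $\nu_\mu$ rates, solar data, cosmology, or long-baseline data, where the term $c_0T_{ee}$ in Eq.~(\ref{full}) modifies $\nu_e$ appearance.

\item \textbf{MicroBooNE.}
This detector sees the same beam at a similar distance, so it would see the appearance signal of Eq.~(\ref{pred}).
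We expect the data of Ref.~\cite{uB} to disfavour the point (\ref{bench}) as they disfavour the $3+1$ scheme (see also Ref.~\cite{Wood}).
Our construction does not remove this disagreement between the two appearance measurements.
\end{enumerate}

\section{Conclusions and Perspective}

We have extended the pseudo-Hermitian description of the MiniBooNE excess from two levels to any number.
The results are as follows.
\begin{enumerate}
\item A positive metric permits a $\nu_\mu\to\nu_e$ oscillation with constant short-baseline survival probabilities, while conserving probability and keeping the standard mass splittings.
\item For constant survival probabilities and no zero-distance appearance, Eq.~(\ref{b3}) gives the least deficit needed for any appearance amplitude. Four levels already reach the largest possible probability, $4\delta_\mu\delta_e(1-\delta_e)$.
\item Up to a common normalization, a two-parameter model gives the signal of a $1\sigma$ point of the MiniBooNE fit. Unlike the two-level best fit, it satisfies the NOMAD limit. Unlike Hermitian sterile schemes and the models of Refs.~\cite{AS,Babu}, it has no sterile frequency in either survival probability.
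\item Some disappearance is unavoidable. Reaching the central MiniBooNE rate while respecting the NOMAD bound requires $\sqrt{\delta_e\delta_\mu}\ge1\%$.
\end{enumerate}

These results do not amount to a full solution of the anomaly.
The MicroBooNE tension remains, and a global fit is still needed.
Equation~(\ref{rule}), like its two-level form, is a postulate that we have not derived from a Lagrangian.
The model also violates the usual $CPT$ relation $P_{\mu e}=\bar P_{e\mu}$.
With conjugate matrices for antineutrinos, that relation would make the two swings equal, so by Eq.~(\ref{b2}) the factor of four requires its violation.

The model can be tested with near and far detectors in one beam.
It predicts a $\nu_e$ excess that grows with distance, together with no change in the $\nu_\mu$ survival probability.
Hermitian sterile mixing cannot produce this combination.

\end{document}
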